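\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsthm}

\def \F {{\mathbb F}}
\def \Z {{\mathbb Z}}
\def \T {{\rm Tr}}
\def \Nm {{\rm Nm}}
\def \HH {{\mathcal H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large \bf Bent functions and bent partitions\\[.2em] on abelian groups without spreads}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We investigate which abelian $p$-groups $A$ admit a bent function into a given abelian group $B$ of order $p^k$, for instance
into $\Z_{p^k}$. Let $A$ have order $p^{2m}$ and cyclic factors of orders $p^{s_1}\ge p^{s_2}\ge\cdots$. We show that a bent
function from $A$ into every such $B$ exists whenever $s_1+\cdots+s_c\le m$, where $c$ depends only on $p$ and $k$. This covers
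almost all abelian $p$-groups of square order. For $p=2$ one can take $c=14k$, and the functions come from a bent partition of $A$
of depth $2^k$. The analogous result holds for semiregular relative difference sets with an arbitrary forbidden subgroup, splitting
or not. A nonexistence theorem shows that the threshold one half is sharp: if boundedly many cyclic factors account for a fixed
proportion greater than one half of $\log|A|$, then the order of $B$ is bounded.
\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite abelian groups, written additively. For $f:A\rightarrow B$, a character $\chi$ of $B$ and a character $u$
of $A$ we put
\[ \HH_f(\chi,u) = \sum_{x\in A}\chi(f(x))u(x). \]
The function $f$ is {\it bent} if $|\HH_f(\chi,u)|=\sqrt{|A|}$ for all $u$ and all nontrivial $\chi$.
For a subset $D$ of a group we write $u(D)=\sum_{x\in D}u(x)$. A transversal $D$ of a subgroup $B$ of a finite abelian group $G$
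is a {\it semiregular relative difference set} with forbidden subgroup $B$ if each element of $G\setminus B$ is a difference of two
elements of $D$ in exactly $|D|/|B|$ ways. This holds if and only if $|u(D)|=\sqrt{|D|}$ for all characters $u$ of $G$ that are
nontrivial on $B$. The graphs of bent functions are the examples in the splitting case $G=A\times B$, see \cite{p04}.

The basic question is for which groups these objects exist. We consider it for $p$-groups. An abelian $p$-group has {\it type}
$(s_1,s_2,\ldots)$ if it is isomorphic to $\Z_{p^{s_1}}\times\Z_{p^{s_2}}\times\cdots$ with $s_1\ge s_2\ge\cdots$, where $s_i=0$
for $i$ larger than the rank.

For $|B|=2$ the answer is the theorem of Turyn \cite{turyn} and Kraemer \cite{kraemer}: an abelian group of order $2^{2m}$ has a
bent function into $\Z_2$ if and only if $s_1\le m+1$. Ma and Schmidt \cite{ms95} proved the analogue for forbidden subgroups of
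order $p$ in abelian groups of order $p^{2m+1}$. For larger elementary abelian $B$, the building sets of Davis and Jedwab \cite{dj}
give examples in a wide range of groups. Exponent and rank conditions can be found in \cite{ms00,sb}. In particular, a bent function
from a group of order $2^n$ into a group of order $2^k$ requires $k\le n/2$, see \cite{n,sb}.

Much less is known if $B$ is not elementary abelian, for instance for $B=\Z_{2^k}$. The classical source of examples is a spread of
a vector space \cite{dillon}. Meidl and Pirsic \cite{mp} discovered other partitions of $\F_2^{2m}$ which yield bent functions into
all abelian groups of order $2^k$. This led to the notion of a bent partition \cite{am,aakm}. For a $2$-group $A$, a {\it bent
partition of depth $2^k$} is a partition into $2^k$ sets such that the union of any $2^{k-1}$ of them is the support of a bent
function into $\Z_2$. In groups of larger exponent, bent partitions arise from the LP-packings of Jedwab and Li \cite{jl}, which unify
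many earlier constructions, see \cite{aakm}. The groups obtained there are special, each cyclic factor being repeated many times.
Which abelian groups admit bent partitions is one of the questions treated in \cite{wu}. It is answered there for depth
$\sqrt{|A|}>4$, and left open in general for smaller depth.

In this article we prove an existence theorem for arbitrary $B$, in which neither a spread nor any repetition of cyclic factors is
needed. As in the theorem of Turyn and Kraemer, the only requirement on a group of square order is that its largest cyclic factors
make up at most half of it on the logarithmic scale. The number of factors to be counted depends only on $|B|$. To our knowledge,
this is the first general result of this kind for groups $B$ that are not elementary abelian.

In Section \ref{prel} we collect the building blocks, which are versions over Galois rings of known constructions.
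In Section \ref{tilings} we combine them with tilings of vector spaces. We show that a group of order $p^{2m}$ with
$s_1+\cdots+s_c\le m$ has bent functions into all abelian groups of order $p^k$, where $c=c(p,k)$ and $c(2,k)=14k$
(Theorem \ref{main}). We also obtain relative difference sets for any position of the forbidden subgroup (Theorem \ref{rds}).
In Section \ref{bound} we prove a necessary condition of the same shape (Theorem \ref{nec}). It shows that $c$ has to grow at least
linearly with $k$, and that one half is the exact threshold for the existence of bent functions into arbitrarily large groups.

\section{Preliminaries}
\label{prel}

Throughout, $p$ is a prime, $\omega=e^{2\pi i/p}$, and $B$ is an abelian group of order $p^k$, $k\ge 1$. The letter $\chi$ always
denotes a nontrivial character of $B$.

We call functions $f_1,\ldots,f_t:A\rightarrow B$ a {\it $t$-system} on $A$ if for all $\chi$ and $u$, exactly one of the values
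$\HH_{f_j}(\chi,u)$ is nonzero, and its absolute value is $\sqrt{t|A|}$. This number is the {\it amplitude} of the system. The graphs
of the $f_j$ then form a building set in the sense of \cite{dj}, and a $1$-system is a bent function.
We call the system {\it coherent} if for every $u$ there are an index $j$, a complex number $h\ne 0$ and an element $b\in B$ such that
\[ \HH_{f_j}(\chi,u) = h\chi(b)\quad\mbox{for all }\chi. \]
The nontrivial characters span the space of all functions $\varphi:B\rightarrow{\mathbb C}$ with sum $0$. Hence a coherent
$1$-system $f$ satisfies
\[ \sum_{x\in A}\varphi(f(x))u(x) = h\varphi(b),\qquad |h|=\sqrt{|A|}, \]
for all such $\varphi$. For $p=2$ we may take for $\varphi$ any balanced function with values $\pm1$, so the preimage sets of $f$ form
a bent partition of depth $2^k$.

The following operations are standard for building sets, cf. \cite{dj}.
\begin{lemma}
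\label{ops}
Let $f_1,\ldots,f_t$ be a $t$-system on $A_1$.
\begin{itemize}
\item[(i)] If $g$ is a $1$-system on $A_2$, then the functions $f_j(x)+g(y)$ form a $t$-system on $A_1\times A_2$.
\item[(ii)] Every abelian group which contains $A_1$ with index $t$ has a $1$-system.
\item[(iii)] Every abelian group which contains $A_1\times B$ with index $t$ has a semiregular relative difference set with
forbidden subgroup $B$.
\end{itemize}
In (i) and (ii), coherent systems give coherent systems.
\end{lemma}
{\it Proof.}
In (i) the character sums are multiplied. For (ii) choose coset representatives $a_1,\ldots,a_t$ and put $f(a_j+x)=f_j(x)$ for
$x\in A_1$. Then
\[ \HH_f(\chi,u)=\sum_{j=1}^t u(a_j)\HH_{f_j}(\chi,u|_{A_1}), \]
and exactly one term is nonzero. For (iii) let $a_1,\ldots,a_t$ represent the cosets of $A_1\times B$, and let $D$ be the union of the
sets $a_j+\{(x,f_j(x)):x\in A_1\}$. Then $D$ is a transversal of $B$, and the same computation gives $|u(D)|^2=t|A_1|=|D|$ if $u$ is
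nontrivial on $B$.
\hfill$\Box$\\[.5em]
For $q=p^l$ let $R$ be the ring of integers of the unramified extension of degree $l$ of the $p$-adic numbers. The Galois ring
$R_e=R/p^eR$ has additive group $\Z_{p^e}^l$, and $R_1=\F_q$. Every finite $R$-module is a direct sum of modules $R_e$. It has length
$L$ if it has $q^L$ elements.

The next lemma also follows from the LP-packings in \cite{jl}. We include a short proof.
\begin{lemma}
\label{base}
If $l\ge k$ and $e\ge 0$, then $R_e^2$ has a coherent $1$-system.
\end{lemma}
{\it Proof.}
For $e\ge1$ let $\psi$ be an additive character of $R_e$ which is nontrivial on $p^{e-1}R_e$. The characters of $R_e^2$ are
$u_v(y)=\psi(\det(v,y))$, $v\in R_e^2$. Call a submodule $U$ Lagrangian if $|U|=q^e$ and $\det$ vanishes on $U\times U$. Then $u_v$ is
trivial on $U$ exactly for $v\in U$, so $u_v(U)=q^e1_U(v)$. It therefore suffices to find $f$ such that every $\chi\circ f$ is a linear
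combination of indicator functions of Lagrangian submodules, since then $\HH_f(\chi,u_v)=q^e\chi(f(v))$.

For $e=0$ take $f=0$. For $e\ge 1$, every $y\notin pR_e^2$ lies in exactly one free submodule $U$ of rank one, and $U$ is Lagrangian.
We give each such $U$ a label $b(U)\in B$, and put $f(y)=b(U)$ for $y\in U\setminus pU$.

If $e=1$, we label $q$ of the $q+1$ lines so that all elements of $B$ occur equally often. The last line gets the label $0$, and we put
$f(0)=0$. Then $\chi\circ f=\sum_U\chi(b(U))1_U$.

If $e\ge 2$, the map $U\mapsto pU=U\cap pR_e^2$ is $q$-to-one, and we choose the labels so that all elements of $B$ occur equally often
on each fibre. Then $\sum_U\chi(b(U))1_U$ vanishes on $pR_e^2$ and equals $\chi\circ f$ elsewhere. On $pR_e^2$ we put
$f(py)=f'(y\bmod p^{e-2})$, where $f'$ is the function for $e-2$. Preimages of Lagrangian submodules under
$py\mapsto y\bmod p^{e-2}$ are Lagrangian, which completes the induction.
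\hfill$\Box$\\[.5em]
Let $M$ be a finite $R$-module and $E$ a submodule of length $1$, and let $M/E$ have length $L\ge 2e$. An {\it $e$-family} for $(M,E)$
is a list of $q^{L-2e}$ transversals $S$ of $E$ in $M$ with the following property: for every character $u$ which is nontrivial on $E$,
exactly one of the sums $u(S)$ is nonzero, and its absolute value is $q^{L-e}$. The following is the recursion of Davis and Jedwab
\cite{dj}, carried out for $R$-modules.
\begin{lemma}
\label{family}
If $M/E$ has length $L\ge 2e$ and $p^e(M/E)=0$, then $(M,E)$ has an $e$-family.
\end{lemma}
{\it Proof.}
We use two steps.
\begin{itemize}
\item[(a)] Let $E\subset K\subseteq M$ with $K\cong\F_q^2$, and let $E_1,\ldots,E_q$ be the lines of $K$ other than $E$. A character
which is nontrivial on $E$ is trivial on exactly one $E_i$. Hence, if every pair $(M/E_i,K/E_i)$ has an $e$-family, then the preimages
in $M$ of all their members form an $e$-family for $(M,E)$.
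\item[(b)] Let $L=2e>0$, and let $M'\supseteq E$ be a submodule of index $q$. An $(e-1)$-family for $(M',E)$ has $q$ members, and its
nonzero sums have absolute value $q^e$. Translate the members into the $q$ different cosets of $M'$. Their union is the single member
of an $e$-family for $(M,E)$.
\end{itemize}
We argue by induction on $L$. For $L=0$ take $S=\{0\}$. Let $L>0$, hence $e\ge1$.

If $L>2e$, then $M/E$ is not cyclic, so $M$ is not cyclic and contains a submodule $K$ as in (a). The induction hypothesis applies to
the pairs $(M/E_i,K/E_i)$, and we use (a).

Now let $L=2e$ and $M/E=R_{a_1}\oplus R_{a_2}\oplus\cdots$ with $e\ge a_1\ge a_2\ge\cdots$. If $a_2<e$, define $M'$ by
$M'/E=pR_{a_1}\oplus R_{a_2}\oplus\cdots$. Then $p^{e-1}(M'/E)=0$, so $(M',E)$ has an $(e-1)$-family by induction, and we use (b).

It remains to treat $M/E\cong R_e^2$. Multiplication by $p^e$ induces an $R$-linear map $M/E\rightarrow E$, whose kernel contains a
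basis vector since $E$ has length $1$. So there are $y,z\in M$ which map to a basis of $M/E$ and satisfy $p^ez=0$. Put
$M'=E+Rpy+Rz$ and $K=E+Rp^{e-1}z$. Then $K\cong\F_q^2$ and $M'/K\cong R_{e-1}^2$. By induction and (a), the pair $(M',E)$ has an
$(e-1)$-family, and we again use (b).
\hfill$\Box$

\section{Bent functions from tilings of vector spaces}
\label{tilings}

In the partitions of $\F_{2^m}\times\F_{2^m}$ in \cite{mp}, the nonzero values of one variable are grouped into cosets of $\F_{2^k}^*$.
On each coset the functions behave like functions from the Desarguesian spread of $\F_{2^k}\times\F_{2^k}$. The value $0$ is left over
and is treated separately. To apply Lemma \ref{ops} we have to work with many copies of a vector space at once, and only one point in
total may be left over. We achieve this with affine images of $\F_{2^k}^*$ and $\F_{2^{k+1}}^*$. For odd $p$ the analogous sets have
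size divisible by $p-1$, so they cannot partition a vector space and must be split further.

For a finite field $W$ of characteristic $p$, let $\T$ and $\Nm$ be the trace and the norm to $\F_p$, and put
$C_a=\{x\in W:\Nm(x)=a\}$ for $a\in\F_p^*$. For $p=2$ this is just $C_1=W^*$.
\begin{lemma}
\label{local}
There is an integer $d=d(p,k)\ge k$, with $d(2,k)=k$, such that for every field $W=\F_{p^w}$, $w\ge d$, there are functions
$g_x:W\rightarrow B$, $x\in W^*$, with the following property. For every $\chi$ there is $\nu\in\F_p^*$ such that
\begin{equation}
\label{swap}
\sum_{x\in C_a}\chi(g_x(z))\,\omega^{\T(vx)} = \sum_{\lambda\in C_{\nu/a}}\chi(g_\lambda(v))\,\omega^{\T(\lambda z)}
\end{equation}
for all $a\in\F_p^*$ and all $v,z\in W$.
\end{lemma}
{\it Proof.}
We first choose $\alpha_1,\ldots,\alpha_k\in W$ such that for all $j$,
\begin{equation}
\label{norm}
\Nm(\alpha_j+y)=1\quad\mbox{for all } y\in Y_j=\F_p\alpha_1+\cdots+\F_p\alpha_{j-1}.
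\end{equation}
For $p=2$, any $k$ linearly independent elements will do. For odd $p$ we choose them one after the other. Let $\eta$ be a
multiplicative character of $W$ of order $p-1$, so that its kernel is $C_1$, and let $r=|Y_j|\le p^{k-1}$. Expand
\[ \sum_{\alpha\in W}\prod_{y\in Y_j}\big(1+\eta(\alpha+y)+\cdots+\eta(\alpha+y)^{p-2}\big). \]
One term is $|W|$. Each other term is $\sum_\alpha\eta(h(\alpha))$ for a monic polynomial $h$ with at most $r$ distinct roots which is
not a $(p-1)$th power. By Weil's bound \cite[Theorem 5.41]{ln}, such a sum has absolute value at most $(r-1)\sqrt{|W|}$. Hence there
are at least $|W|/(p-1)^r-r\sqrt{|W|}-r$ choices for $\alpha_j$, and this is positive if $d$ is large enough.

Let $B=B_1\supset\cdots\supset B_{k+1}=\{0\}$ be a composition series, and let $b_i\in B_i\setminus B_{i+1}$. Reading elements of $\F_p$
as integers between $0$ and $p-1$, put $\theta(y_1,\ldots,y_k)=\sum_i y_ib_i$ and
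\[ g_x(z)=\theta\big(\T(\alpha_1z/x),\ldots,\T(\alpha_kz/x)\big). \]
Given $\chi$, let $j$ be the largest index with $\chi(b_j)\ne1$. Then $\chi$ is trivial on $B_{j+1}$, which contains $pb_j$, so
$\chi(b_j)=\omega^\tau$ for some $\tau\in\F_p^*$. Thus $\chi\circ\theta$ is the product of $\omega^{\tau y_j}$ and a function of
$y_1,\ldots,y_{j-1}$. Expanding the latter into characters of $\F_p^{j-1}$, we obtain complex numbers $c_\alpha$ with
\[ \chi(g_x(z))=\sum_{\alpha\in\tau(\alpha_j+Y_j)}c_\alpha\,\omega^{\T(\alpha z/x)}\quad\mbox{for all } x\in W^*,\ z\in W. \]
By $(\ref{norm})$, all these $\alpha$ have norm $\nu=\tau^w$. Substituting $\lambda=\alpha/x$ for each $\alpha$ turns the left side of
$(\ref{swap})$ into
\[ \sum_{\lambda\in C_{\nu/a}}\omega^{\T(\lambda z)}\sum_\alpha c_\alpha\,\omega^{\T(\alpha v/\lambda)}, \]
which is the right side.
\hfill$\Box$\\[.5em]
We fix $d$ as in Lemma \ref{local}. A {\it small tile} in an $\F_p$-vector space $X$ is the image of $C_1\subset\F_{p^d}$ under an
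injective $\F_p$-affine map $\F_{p^d}\rightarrow X$. A {\it large tile} is defined in the same way with $\F_{p^{d+1}}$. As the sets $C_a$
are multiplicative cosets of $C_1$, a tile is also such an image of $C_a$, for any given $a$.

A {\it punctured flat} is an affine subspace with one point removed. A punctured flat of dimension $d$ (respectively $d+1$) is a
disjoint union of $p-1$ small (respectively large) tiles. If the dimension of a punctured flat is a multiple of $w$, then the lines
over $\F_{p^w}$ through the missing point partition it into punctured flats of dimension $w$.
\begin{lemma}
\label{match}
There are positive integers $l\ge k$ and $n_0$, depending only on $p$ and $k$, with the following property. Let $q=p^l$,
$X=\F_p^{n_0}$ and $N\ge n_0/l$, and put
\[ t=\frac{q^N}{|X|},\qquad P=\frac{q^N-1}{q-1}. \]
Take $t$ copies of $X$ and remove the point $0$ from the first copy. Then one can partition each copy into tiles, and each of $P$
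copies of $\F_p^l\setminus\{0\}$ into sets $\Lambda\setminus\{0\}$ with subspaces $\Lambda$ of dimension $d$ or $d+1$, so that the number
of small (respectively large) tiles is $p-1$ times the number of subspaces of dimension $d$ (respectively $d+1$).
For $p=2$ one can take $l=2k+1$ and $n_0=3k$.
\end{lemma}
{\it Proof.}
Both sides have $q^N-1$ points in total. It is therefore enough to arrange that the large tiles cover as many points as the sets
$\Lambda\setminus\{0\}$ with $\dim\Lambda=d+1$. \\[.3em]
{\it Case 1:} $p=2$, hence $d=k$. \\
Intersecting a spread of $\F_2^{2k+2}$ with a hyperplane, we partition the nonzero elements of $\F_2^{2k+1}$ by one subspace of
dimension $k+1$ and $2^{k+1}$ subspaces of dimension $k$. We use this partition in all $P$ copies, so we need exactly $P$ large tiles.

Let $U=\F_2^k$, $V=\F_2^w$ and $0\ne y_1\in U$. Then $U\times V$ is the disjoint union of the punctured flats
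\[ (U\setminus\{0\})\times\{0\},\qquad (\{0,y_1\}\times V)\setminus\{(y_1,0)\},\qquad \{y\}\times(V\setminus\{0\})\ \ (y\ne0,y_1), \]
of dimensions $k$, $w+1$ and $w$. For $w=k$ this is a tiling of $\F_2^{2k}$ with exactly one large tile. For $w=2k$ we split the flats
of dimension $2k$ into small tiles, and the flat of dimension $2k+1$ as above. This is a tiling of $X=\F_2^{3k}$ with exactly one
large tile. Tiling the cosets of $\F_2^{2k}$ separately, we also get a tiling of $X$ with $2^k$ large tiles.

The set $X\setminus\{0\}$ can be tiled with small tiles only. It can also be tiled with $2^k-1$ large tiles, by using small tiles on
$\F_2^{2k}\setminus\{0\}$ and one large tile in each other coset. Hence every number
\[ t-1+j(2^k-1),\qquad 0\le j\le t, \]
occurs as the total number of large tiles. Since $q^{N-1}=2^{k-1}t$ and $q^{N-1}\le P<2q^{N-1}$, we have $t\le P\le 2^kt-1$. Modulo
$2^k-1$ we have $q\equiv2$ and $|X|\equiv 1$, so $P\equiv 2^N-1\equiv t-1$. Thus $P$ is one of these numbers. \\[.3em]
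{\it Case 2:} $p$ is odd. \\
We first tile some whole vector space. As in \cite{glt}, we begin with a uniform multiple cover and separate its members in additional
dimensions. The two tile sizes $(p^d-1)/(p-1)$ and $(p^{d+1}-1)/(p-1)$ are coprime, so for large $j$ there is a list of tiles in
$U=\F_p^j$ whose sizes add up to $p^j$. Their translates by all elements of $U$ form a list $T_1,\ldots,T_r$ which covers each point of
$U$ exactly $p^j$ times. Let $V$ be a vector space with linearly independent vectors $v_1,\ldots,v_r$, such that $\dim V-j$ is a
positive multiple of $d$. The tiles $T_i\times\{v_i\}$ in $U\times V$ are disjoint.

For $y\in U$, choose a linear map $V\rightarrow\F_p^j$ which maps the $p^j$ vectors $v_i$ with $y\in T_i$ bijectively onto $\F_p^j$. Its
fibres partition $\{y\}\times V$ into flats of dimension $\dim V-j$, in each of which exactly one point is already covered. The
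remaining punctured flats can be partitioned into small tiles. So $U\times V$ has a tiling, and hence so has every vector space of
larger dimension.

Put $l=d(d+1)$, and let $n_0$ be a multiple of $l$ such that $X$ has a tiling. We use one fixed tiling in $t-1$ copies of $X$, and only
small tiles in $X\setminus\{0\}$. As $t$ is a power of $q$, the large tiles cover $P'(q-1)$ points for some integer $0\le P'\le P$.
We partition $P'$ copies of $\F_p^l\setminus\{0\}$ by subspaces of dimension $d+1$, and the others by subspaces of dimension $d$.
\hfill$\Box$\\[.5em]
From now on $l$, $q$, $n_0$ and $X$ are as in Lemma \ref{match}, and $R$ has residue field $\F_q$.
\begin{proposition}
\label{system}
Let $M=R_e^2\oplus M'$, where $M'$ is an $R$-module of length $N\ge n_0/l$ with $p^eM'=0$. Then $X\times M$ has a $t$-system with
$t=q^N/|X|$, that is, of amplitude $q^{N+e}$. For $p=2$ it can be chosen coherent.
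\end{proposition}
{\it Proof.}
Let $\{0\}=M_0\subset M_1\subset\cdots\subset M_N=M'$ be a composition series. For $1\le i\le N$, Lemma \ref{family} gives an $e$-family
for $(M/M_{i-1},M_i/M_{i-1})$. It has $q^{N-i}$ members, and its nonzero sums have absolute value $q^{N-i+e}$. Altogether we obtain
$P=(q^N-1)/(q-1)$ transversals.

For a member $S$ of the $i$th family put $E_S=M_i/M_{i-1}$, and define $\beta_S:M\rightarrow E_S$ by $y+M_{i-1}\in S+\beta_S(y)$.
For a nontrivial character $\mu$ of $E_S$ and a character $u$ of $M$ let
\[ \Omega(S,\mu,u)=\sum_{y\in M}\mu(\beta_S(y))u(y). \]
This sum equals $q^iu(S)$ if $u$ is trivial on $M_{i-1}$ and induces $\bar\mu$ on $E_S$, and it is $0$ otherwise. Therefore:
\begin{itemize}
\item[$(*)$] If $u$ is trivial on $M'$, then all $\Omega(S,\mu,u)$ vanish. Otherwise exactly one pair $(S,\mu)$ gives a nonzero sum, and
its absolute value is $q^{N+e}$.
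\end{itemize}

We apply Lemma \ref{match}, taking the character groups of the $E_S$ as the $P$ copies of $\F_p^l$. To each subspace $\Lambda$ we
assign $p-1$ tiles $T_{\Lambda,a}$, $a\in\F_p^*$, of the corresponding size, so that every tile is used once.

Let $\Lambda$ belong to $S$, and let $W$ be the field with $|\Lambda|$ elements. Choose an $\F_p$-linear surjection $\pi:E_S\rightarrow W$
whose kernel is the annihilator of $\Lambda$. Then $\Lambda$ consists of the characters $\mu_\lambda(z)=\omega^{\T(\lambda\pi(z))}$,
$\lambda\in W$. Write $T_{\Lambda,a}=\iota(C_a)$ with an injective affine map $\iota:W\rightarrow X$. If this tile lies in the $j$th
copy of $X$, we define
\[ f_j(\iota(x),y)=g_x\big(\pi(\beta_S(y))\big),\qquad x\in C_a,\ y\in M, \]
with $g_x$ from Lemma \ref{local}. At the removed point we put $f_1(0,y)=f_0(y+M')$, where $f_0$ is the function on $M/M'\cong R_e^2$
from Lemma \ref{base}. This defines $f_1,\ldots,f_t$ on all of $X\times M$.

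Fix $\chi$ and a character $(u',u)$ of $X\times M$. For the above tile we have $u'(\iota(x))=\varepsilon\,\omega^{\T(vx)}$ with some
$v\in W$ and $|\varepsilon|=1$. By $(\ref{swap})$, the set $T_{\Lambda,a}\times M$ contributes
\begin{equation}
\label{contr}
\varepsilon\sum_{\lambda\in C_{\nu/a}}\chi(g_\lambda(v))\,\Omega(S,\mu_\lambda,u)
\end{equation}
to $\HH_{f_j}(\chi,(u',u))$. As $a$ varies, the sets $C_{\nu/a}$ partition $W^*$. Hence each pair $(S,\mu)$ with $\mu$ nontrivial occurs
in $(\ref{contr})$ for exactly one tile. The removed point contributes $q^N\HH_{f_0}(\chi,u)$ if $u$ is trivial on $M'$, and $0$
otherwise. By $(*)$, among all terms of all $t$ functions exactly one is nonzero, and it has absolute value $q^{N+e}$. This equals
$\sqrt{t|X||M|}$, as required.

For $p=2$ we have $a=\nu=1$. So the tile and the element $\lambda$ which give the nonzero term do not depend on $\chi$, and this term
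has the form $h\chi(g_\lambda(v))$ with $h$ independent of $\chi$. Since $f_0$ is coherent as well, the system is coherent.
\hfill$\Box$\\[.5em]
It remains to find a subgroup of this shape, with the right amplitude, in a given group.
\begin{proposition}
\label{subgroup}
There is an integer $c=c(p,k)$, with $c(2,k)=14k$, such that the following holds. Let $A$ be an abelian $p$-group of type
$(s_1,s_2,\ldots)$, and let $m$ be a positive integer with
\[ s_1+\cdots+s_c\le m\le s_{c+1}+s_{c+2}+\cdots. \]
Then some subgroup of $A$ has a system of amplitude $p^m$, which is coherent if $p=2$.
\end{proposition}
{\it Proof.}
Put $b=n_0+2(k+l-1)$ and $N_0=\lceil n_0/l\rceil$, and choose $c$ with
\begin{equation}
\label{cs}
c\ge b+2l-1,\qquad 2c\ge b+(N_0+2)l,\qquad c\ge k-1+(N_0+2)l.
\end{equation}
For $p=2$ we have $b=9k$ and $N_0\le2$. The right sides are then at most $13k+1$, $17k+4$ and $9k+3$, so $c=14k$ is admissible.

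The hypothesis implies $s_c\ge1$, hence $m\ge c$. If $r$ is the rank of $A$, it also implies $cs_c\le(r-c)s_c$, hence $r\ge 2c$.
Write $m=lw+h$ with $k\le h\le k+l-1$. By the third inequality in $(\ref{cs})$ we have $w\ge N_0+1$.

Let $a_j=s_{b+jl}$ for $j\ge1$. The first $b$ cyclic factors of $A$ contain a copy of $X\times\F_p^{2h}$, and the $j$th block of $l$
subsequent factors contains a copy of the additive group of $R_{a_j}$. As $a_1\ge a_2$, the group $A$ contains
\[ X\times\F_p^{2h}\times R_{a_2}^2\times R_{a_3}\times R_{a_4}\times\cdots. \]
By the second inequality in $(\ref{cs})$ we have $a_{N_0+2}\ge1$, and by the first,
\[ l\sum_{j\ge2}a_j\ \ge \sum_{i\ge b+2l}s_i\ \ge\ m\ \ge\ lw. \]
So the Young diagram of $(a_2,a_3,\ldots)$ has at least $w$ boxes and contains a column of $N_0+1\le w$ boxes. Adding boxes to this
column one at a time, we find integers $e_2\ge e_3\ge\cdots\ge0$ with $e_j\le a_j$, $e_{N_0+2}\ge1$ and $\sum_{j\ge2}e_j=w$.

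Put $e=e_2$ and $M'=\bigoplus_{j\ge3}R_{e_j}$. Then $p^eM'=0$, and $M'$ has length $N=w-e\ge N_0$. Proposition \ref{system} gives a
system of amplitude $q^w$ on $X\times R_e^2\times M'$. As $h\ge k$, Lemma \ref{base}, applied to the field $\F_{p^h}$, gives a coherent
$1$-system on $\F_p^{2h}$. By Lemma \ref{ops}(i) we obtain a system of amplitude $q^wp^h=p^m$ on a subgroup of $A$.
\hfill$\Box$\\[.5em]
We can now state the main results, with $c=c(p,k)$ as in Proposition \ref{subgroup}.
\begin{theorem}
\label{main}
Let $A$ be an abelian group of order $p^{2m}>1$ and type $(s_1,s_2,\ldots)$. If
\[ s_1+\cdots+s_c\le m, \]
then there is a bent function from $A$ into every abelian group of order $p^k$.
If $p=2$ and $s_1+\cdots+s_{14k}\le m$, then $A$ has a bent partition of depth $2^k$.
\end{theorem}
{\it Proof.}
Since $\sum_is_i=2m$, Proposition \ref{subgroup} applies. It gives a $t$-system on a subgroup $A_1$ with $t|A_1|=p^{2m}$, so $A_1$ has
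index $t$. By Lemma \ref{ops}(ii), $A$ has a $1$-system, which is coherent for $p=2$.
\hfill$\Box$
\begin{theorem}
\label{rds}
Let $G$ be an abelian group of order $p^{2m+k}$ and type $(s_1,s_2,\ldots)$ with $s_1+\cdots+s_{c+k}\le m$. Then every subgroup $B$ of
$G$ of order $p^k$ is the forbidden subgroup of a semiregular relative difference set in $G$.
\end{theorem}
{\it Proof.}
Fix a decomposition of $G$ into cyclic factors. The elements of $B$ of order dividing $p$ form a vector space of dimension at most $k$,
which therefore projects injectively into a product of at most $k$ of the factors. Let $A$ be the product of the other factors. Then
$A\cap B=\{0\}$, and the type $(s_1',s_2',\ldots)$ of $A$ satisfies $s_i\ge s_i'\ge s_{i+k}$. Hence
$\sum_{i\le c}s_i'\le m\le\sum_{i>c}s_i'$. By Proposition \ref{subgroup}, a subgroup $A_1$ of $A$ has a $t$-system with
$t|A_1|=p^{2m}$. Then $A_1\times B$ has index $t$ in $G$, and we apply Lemma \ref{ops}(iii).
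\hfill$\Box$
\begin{corollary}
\label{almost}
Let $B$ be an abelian group of order $p^k$.
\begin{itemize}
\item[(i)] Every abelian $p$-group $A$ of square order with $\exp(A)^{2c}\le|A|$ has a bent function into $B$.
\item[(ii)] If $p=2$, then with finitely many exceptions, an abelian $2$-group of given exponent has a bent function into $B$ if and
only if its order is a square.
\item[(iii)] The proportion of isomorphism classes of abelian groups of order $p^{2m}$ which have a bent function into $B$ tends to $1$
as $m\rightarrow\infty$.
\end{itemize}
\end{corollary}
{\it Proof.}
In (i) we have $cs_1\le m$. This also gives the sufficiency in (ii). The necessity holds because $\HH_f(\chi,u)$ is an integer if $\chi$
has order $2$ and $u$ is trivial. By \cite{el}, the proportion of partitions of $n$ with largest part at most $\sqrt n\log n$ tends to
$1$, so (iii) follows from (i).
\hfill$\Box$
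\begin{remark}
The group $\Z_2\times\Z_4\times\cdots\times\Z_{2^r}$ has no two isomorphic cyclic factors. If $r\equiv0,3\bmod4$ and $r\ge56k$, then its
order is a square and $14kr\le r(r+1)/4$. By Theorem \ref{main} it has a bent partition of depth $2^k$ and a bent function into
$\Z_{2^k}$.
\end{remark}

\section{A bound on the largest cyclic factors}
\label{bound}

In this section we show that a condition like the one in Theorem \ref{main} is necessary. We reduce a group ring identity modulo $p$, as
was done for planar relative difference sets in \cite{bjs}. To control this reduction, we replace a subgroup by a congruent group ring
element whose character values are highly divisible by $p$. We use products like those in the theory of generalized factorials
\cite{bh}.

Let $\xi$ be a root of unity whose order is a sufficiently large power of $p$. The ring $\Z[\xi]$ has a unique prime ideal
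$\mathfrak p=(1-\xi)$ above $p$. We denote by $v$ its valuation, normalized by $v(p)=1$, and note that $v$ is invariant under complex
conjugation. In group rings we write groups multiplicatively, and identify a subset with the sum of its elements.
\begin{lemma}
\label{lift}
Let $\langle g\rangle$ be cyclic of order $p^s$, and let $K$ be its subgroup of order $p^j$, $0\le j\le s$. Then there is
$Y\in\Z[\xi][\langle g\rangle]$ with $Y\equiv K\bmod\mathfrak p$ and
\[ v(u(Y))\ge s-(s-j)p^{-j}\quad\mbox{for all characters $u$ of $\langle g\rangle$.} \]
\end{lemma}
{\it Proof.}
Let $\zeta$ be a primitive $p^s$th root of unity, $h=s-j$, $r=p^s-p^h$, and $Y=\prod_{i=0}^{r-1}(g-\zeta^i)$. Modulo $\mathfrak p$,
\[ Y\equiv(g-1)^r\equiv(g^{p^h}-1)^{p^j-1}\equiv K. \]
Let $u(g)=\zeta^a$ with $0\le a<p^s$. If $a<r$, then $u(Y)=0$. Otherwise $u(Y)$ is a unit times $\prod_{i=0}^{r-1}(1-\zeta^{a-i})$. As
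Gaussian binomial coefficients are polynomials with integer coefficients, this is divisible by $\prod_{i=1}^r(1-\zeta^i)$. From
$\prod_{i=1}^{p^s-1}(1-\zeta^i)=p^s$ we obtain
\[ v(u(Y))\ge s-\sum_{i=1}^{p^h-1}v(1-\zeta^{-i}). \]
For $0\le b<h$, exactly $(p-1)p^{h-b-1}$ of these indices $i$ satisfy $v(i)=b$, and for them $v(1-\zeta^{-i})=1/((p-1)p^{s-b-1})$.
Hence the sum equals $hp^{h-s}=(s-j)p^{-j}$.
\hfill$\Box$
\begin{theorem}
\label{nec}
Let $G=\prod_i\Z_{p^{s_i}}$ contain a semiregular relative difference set of size $p^n$ with a forbidden subgroup of order $p^k$. Then
\begin{equation}
\label{ineq}
\sum_i(s_i-j_i)(1-p^{-j_i})\le\frac n2
\end{equation}
for all integers $0\le j_i\le s_i$ with $\sum_ij_i=k$.
If a group $A=\prod_i\Z_{p^{s_i}}$ of order $p^n$ has a bent function into an abelian group of order $p^k$, then $(\ref{ineq})$ holds for
all integers $0\le j_i\le s_i$ with $\sum_ij_i\le k$.
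\end{theorem}
{\it Proof.}
Let $D$ be the relative difference set, and let $K$ be the product of the subgroups of order $p^{j_i}$ of the cyclic factors, so that
$|K|=p^k$. At most $(p^k-1)p^{n-k}<|D|$ ordered pairs of distinct elements of $D$ lie in a common coset of $K$. Hence some $x\in D$ is
the only element of $D$ in its coset, and the coefficient of $x$ in $DK$ is $1$.

Let $Y$ be the product of the elements which Lemma \ref{lift} provides for the cyclic factors. Then $DY\equiv DK\bmod\mathfrak p$, so the
coefficient of $x$ in $DY$ has valuation $0$. This coefficient is
\[ p^{-n-k}\sum_u u(D)u(Y)\overline{u(x)}, \]
where $u$ runs through the characters of $G$. Every $u(D)\overline{u(D)}$ is $0$, $p^n$ or $p^{2n}$, hence $v(u(D))\ge n/2$. It follows
that
\[ 0\ \ge\ -n-k+\frac n2+\sum_i\big(s_i-(s_i-j_i)p^{-j_i}\big), \]
which is $(\ref{ineq})$ since $k=\sum_ij_i$.

For the second statement, compose the bent function with a surjective homomorphism onto a group $B'$ of order $p^{\sum_ij_i}$. The
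result is again bent. We apply the first statement to its graph in $A\times B'$, choosing $j=0$ for the factors of $B'$.
\hfill$\Box$\\[.5em]
For example, $\Z_{2^s}\times\Z_{2^s}$ has a bent function into $\Z_2$ for all $s$. With $(j_1,j_2)=(2,1)$ we see that for $s\ge9$ it has
none into any abelian group of order $8$. In general, the size of $B$ is limited by the rank of $A$, however large $A$ is.
\begin{corollary}
\label{rank}
If an abelian $p$-group of rank $r\ge1$ has a bent function into an abelian group of order $p^k$, then $k\le6r$, and $k\le3r$ if $p=2$.
If $rs$ is even, the largest $k$ for which $\Z_{2^s}^r$ has a bent function into $\Z_{2^k}$ satisfies
$\lfloor r/28\rfloor\le k\le3r$.
\end{corollary}
{\it Proof.}
Let the group have order $p^n$. We may assume $k\ge2r$. With $j_i=\min(2,s_i)$, inequality $(\ref{ineq})$ gives
$\frac34(n-2r)\le\frac n2$, that is, $n\le6r$. We always have $k\le n$, and $k\le n/2$ if $p=2$ by \cite{sb}. The lower bound follows
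from Theorem \ref{main}.
\hfill$\Box$\\[.5em]
In particular, the linear growth of $c(2,k)$ in Theorem \ref{main} is optimal. Together, Theorems \ref{main} and \ref{nec} also locate the
threshold for the existence of bent functions into arbitrarily large groups.
\begin{corollary}
\label{threshold}
Consider a sequence of abelian $p$-groups of square orders $p^n$, $n\rightarrow\infty$, whose types satisfy $s_i/n\rightarrow\sigma_i$
for every $i$, and put $\sigma=\sum_i\sigma_i$.
\begin{itemize}
\item[(i)] If $\sigma<1/2$, then for every abelian $p$-group $B$, all but finitely many groups in the sequence have a bent function
into $B$.
\item[(ii)] If $\sigma>1/2$, then there is $k$ such that only finitely many groups in the sequence have a bent function into some
abelian $p$-group of order at least $p^k$.
\end{itemize}
\end{corollary}
{\it Proof.}
In (i), the ratio $(s_1+\cdots+s_c)/n$ converges to a limit below $1/2$, and Theorem \ref{main} applies. In (ii) choose $r$ and $j$ with
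$\sigma_r>0$ and $(1-p^{-j})(\sigma_1+\cdots+\sigma_r)>1/2$, and put $k=rj$. For large $n$ we have $s_r\ge j$, and $(\ref{ineq})$ fails
for $j_1=\cdots=j_r=j$ and $j_i=0$, $i>r$.
\hfill$\Box$\\[.5em]
We close with what these results leave open. For a fixed $k\ge2$, the sufficient condition of Theorem \ref{main} and the necessary
condition of Theorem \ref{nec} do not coincide, so an exact criterion like that of Turyn and Kraemer is still missing. For odd $p$ our
constant $c(p,k)$ is very large, and we obtain bent functions but not bent partitions. Finally, for odd $p$ the order of $A$ need not
be a square, and our construction does not cover groups of order $p^{2m+1}$.

\begin{thebibliography}{99}

\bibitem{aakm} S. Alkan, N. Anbar, T. Kalayc\i, W. Meidl, Bent partitions and LP-packings. IEEE Trans. Inform. Theory 70 (2024).

\bibitem{am} N. Anbar, W. Meidl, Bent partitions. Des. Codes Cryptogr. 90 (2022), 1081--1101.

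\bibitem{bh} M. Bhargava, $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings. J. Reine Angew. Math. 490
(1997), 101--127.

\bibitem{bjs} A. Blokhuis, D. Jungnickel, B. Schmidt, Proof of the prime power conjecture for projective planes of order $n$ with
abelian collineation groups of order $n^2$. Proc. Amer. Math. Soc. 130 (2002), 1473--1476.

\bibitem{dj} J.A. Davis, J. Jedwab, A unifying construction for difference sets. J. Combin. Theory Ser. A 80 (1997), 13--78.

\bibitem{dillon} J.F. Dillon, Elementary Hadamard difference sets, Ph.D. dissertation, University of Maryland, 1974.

\bibitem{el} P. Erd\H os, J. Lehner, The distribution of the number of summands in the partitions of a positive integer. Duke Math. J. 8
(1941), 335--345.

\bibitem{glt} V. Gruslys, I. Leader, T.S. Tan, Tiling with arbitrary tiles. Proc. London Math. Soc. 112 (2016), 1019--1039.

\bibitem{jl} J. Jedwab, S. Li, Packings of partial difference sets. Comb. Theory 1 (2021), Paper No. 18.

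\bibitem{kraemer} R.G. Kraemer, Proof of a conjecture on Hadamard $2$-groups. J. Combin. Theory Ser. A 63 (1993), 1--10.

\bibitem{ln} R. Lidl, H. Niederreiter, Finite fields, 2nd ed. Cambridge University Press, 1997.

\bibitem{ms95} S.L. Ma, B. Schmidt, On $(p^a,p,p^a,p^{a-1})$-relative difference sets. Des. Codes Cryptogr. 6 (1995), 57--71.

\bibitem{ms00} S.L. Ma, B. Schmidt, Relative $(p^a,p^b,p^a,p^{a-b})$-difference sets: a unified exponent bound and a local ring
construction. Finite Fields Appl. 6 (2000), 1--22.

\bibitem{mp} W. Meidl, I. Pirsic, Bent and $\Z_{2^k}$-bent functions from spread-like partitions. Des. Codes Cryptogr. 89 (2021), 75--89.

\bibitem{n} K. Nyberg, Perfect nonlinear S-boxes. In: Advances in cryptology--EUROCRYPT '91, Lecture Notes in Comput. Sci. 547,
pp. 378--386, Springer, Berlin, 1991.

\bibitem{p04} A. Pott, Nonlinear functions in abelian groups and relative difference sets. Discrete Appl. Math. 138 (2004), 177--193.

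\bibitem{sb} B. Schmidt, On $(p^a,p^b,p^a,p^{a-b})$-relative difference sets. J. Algebraic Combin. 6 (1997), 279--297.

\bibitem{turyn} R.J. Turyn, Character sums and difference sets. Pacific J. Math. 15 (1965), 319--346.

\bibitem{wu} Z. Wu, Bent and plateaued partitions: difference laws, depth spectra and extension. Preprint, arXiv:2608.28133, 2026.

\end{thebibliography}
\end{document}
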